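\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Contact 2-Handle Maps in Sutured ECH by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ecc{\mathit{ECC}}
\newcommand\ech{\mathrm{ECH}}
\newcommand\R{\mathbb{R}}
\newcommand\Int{\operatorname{int}}

\begin{document}

\begin{abstract}
We give a short proof of Y.-L.~Chen's theorem that a contact 2-handle attachment induces a map on sutured ECH preserving the contact class. The map comes from comparing two contact forms on one closed contact manifold. No surgery or model of the handle is needed to construct it.
\end{abstract}

\maketitle
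\tableofcontents

\section{Introduction}
\label{sec:introduction}

Baldwin and Sivek \cite{bs} assigned maps on sutured monopole homology to contact handle attachments. For the sutured embedded contact homology (ECH) of Colin, Ghiggini, Honda, and Hutchings \cite{cghh}, contact 1-handles were treated by Kutluhan and Sivek \cite{kst}, and contact 2-handles by Chen \cite{chen}. Chen trades the 2-handle and an auxiliary 1-handle for a contact $(+1)$-surgery. He must then construct a surgery map on sutured ECH, follow the Reeb dynamics between the convex and sutured boundary conditions, and commute the change of boundary condition past the 1-handle. This article gives a proof that needs none of these steps.

Let $(M,\Gamma,\alpha)$ be a sutured contact 3-manifold, and let $\gamma\subset\partial M$ be a simple closed curve meeting $\Gamma$ in exactly two points. As in \cite{chen}, let $(M_\gamma,\Gamma',\alpha_\gamma)$ be obtained by rounding corners, attaching a contact 2-handle along $\gamma$, and restoring the sutured boundary condition.

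\begin{thm}[{\cite[Theorem 1.1]{chen}}]
\label{thm:main}
The handle attachment induces a well-defined homomorphism
\[
F_{h_2}:\ech(M,\Gamma,\alpha)\to\ech(M_\gamma,\Gamma',\alpha_\gamma)
\]
with $F_{h_2}[\emptyset]=[\emptyset]$.
\end{thm}

All we use about the handle is that a shrunken copy of $M$ lies in $M_\gamma$. Embed $M_\gamma$ in any closed contact manifold $Y$. Enlarging the contact form outside $M$ by an explicit flow gives a form $\lambda$ on $Y$ whose ECH complex below a given action is that of $M$. Doing the same outside $M_\gamma$ gives a form $\mu$, and one can arrange that $\lambda>\mu$. The map is induced by the region between $\lambda$ and $\mu$ in the symplectization of $Y$. It is well defined because any two choices are dominated by a third. Besides standard facts, the only input is the Hutchings--Taubes cobordism map for \emph{closed} manifolds (Theorem \ref{thm:HT}), on which \cite{chen} also rests. As in that theorem, coefficients are in $\mathbb{Z}/2$.

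Several ideas come from earlier work. Computing filtered sutured ECH in a closed manifold, and comparing almost complex structures there, is the method of \cite{kst} and \cite[Section 10]{cgh}. Our confinement of holomorphic curves is a variant of the bounds in \cite[Section 5]{cghh}. The closest precedent for the map is the convex gluing theorem \cite[Theorem 1.10]{cghh}, an analogue of the map of Honda, Kazez, and Mati\'c \cite{hkm}. It is proved by stretching a neck, and its ECH version presupposes cobordism maps for sutured manifolds; we do not use it. Obtaining a map from an inclusion by rescaling is in the spirit of Viterbo's transfer map \cite{viterbo}; see also \cite{fh} for contact homology of convex open manifolds. We expect our map to equal the one built in \cite{chen}, but we do not compare the two constructions.

Section \ref{sec:preliminaries} fixes notation and introduces the flow. Section \ref{sec:map} proves Theorem \ref{thm:main}, postponing one statement about holomorphic curves to Section \ref{sec:proof}. The auxiliary embeddings are held fixed there, as the gluing data for the closures are in \cite{chen}. Section \ref{sec:independence} is a supplement showing that these choices do not matter either.

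\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Definitions and conventions}
Contact embeddings preserve co-oriented contact structures, but need not preserve contact forms. For two forms defining the same co-oriented structure, $\lambda>\mu$ means that the function $\lambda/\mu$ exceeds $1$.

\subsubsection{Completions and boxes}
Let $(M^*,\alpha)$ be the completion of a sutured contact 3-manifold $(M,\Gamma,\alpha)$ \cite[Section 2.4]{cghh}, and let $\widehat R_\pm$ be the Liouville completions of $R_\pm(\Gamma)$. We scale the coordinate $t$ so that the Reeb field is $\partial_t$; then $R_\pm(\Gamma)$ lies at $t=\pm a_0$ for some $a_0>0$. A neighborhood of $M^*\setminus\Int M$ is the union of
\begin{equation}
\label{eq:ends}
(a_0-\delta,\infty)_t\times\widehat R_+,\quad
(-\infty,-a_0+\delta)_t\times\widehat R_-,\quad
\R_t\times\big((-1,\infty)_\tau\times\Gamma\big).
\end{equation}
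On each piece $\alpha=dt+\beta$. Here $\beta$ is a Liouville form on the surface factor, equal to $e^\tau\beta_0$ wherever $\tau$ is defined, with $\beta_0$ a volume form on $\Gamma$. All closed Reeb orbits of $M^*$ lie in $\Int M$.

For $a>a_0-\delta$ and $b>-1$, the \emph{box} $B(a,b)$ is the compact set
\[
B(a,b)=M^*\setminus\big(\{|t|>a\}\cup\{\tau>b\}\big).
\]
Thus $M=B(a_0,0)$. We write $B\Subset B'$ for $B\subset\Int B'$.

\subsubsection{Sutured ECH}
Assume that $\alpha$ is nondegenerate, and let $J$ be a generic tailored almost complex structure on $\R_s\times M^*$. The complex $\ecc(M,\alpha,J)$ is generated by admissible orbit sets, and its differential counts $J$-holomorphic curves of ECH index $I=1$ \cite[Section 6]{cghh}. We use two properties of $J$.
\begin{itemize}
\item[(J1)] Outside $\Int M$ it is $t$-invariant. Hence the projections to the surface factors in \eqref{eq:ends} are holomorphic there, for a complex structure $J_0$ compatible with $d\beta$.
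\item[(J2)] Every $J$-holomorphic curve between orbit sets has $I\geq0$, with equality only for unions of covers of trivial cylinders \cite[Proposition 3.7]{hutchings}.
\end{itemize}
Multiplying $\alpha$ by a positive constant, with $J|_{\ker\alpha}$ unchanged, affects neither the complex nor these properties.

The generators of action less than $L$ span a finite subcomplex $\ecc^L$, with homology $\ech^L(M,\alpha,J)$. Sutured ECH is the direct limit of these groups under the inclusion-induced maps $i$. Filtration levels are always chosen not to be the action of an orbit set.

\subsubsection{Cobordism maps}
The following is \cite[Theorems 1.3 and 1.9, Remark 1.11]{ht}. The condition $I=0$ in (b) is a refinement due to Cristofaro-Gardiner \cite[Theorem 5.1]{cg}; see also \cite[Theorem 3.1.2]{cgh}. An almost complex structure is called $\ech^L$-generic if the genericity conditions of ECH hold for orbit sets of action less than $L$.

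\begin{thm}[Hutchings--Taubes]
\label{thm:HT}
For a closed connected 3-manifold $Y$ with nondegenerate contact form $\lambda$, the groups $\ech^L(Y,\lambda,J)$ with $J$ $\ech^L$-generic are canonically isomorphic to one group $\ech^L(Y,\lambda)$, compatibly with the maps $i$. An exact symplectic cobordism $X$ between two such manifolds induces a map
\[
\Phi^L(X):\ech^L(Y_+,\lambda_+)\to\ech^L(Y_-,\lambda_-)
\]
with the following properties.
\begin{itemize}
\item[(a)] It commutes with $i$, respects composition of cobordisms, is invariant under homotopy of exact cobordisms, and sends $[\emptyset]$ to $[\emptyset]$.
\item[(b)] Let $J_X$ be a cobordism-admissible almost complex structure on the completion $\overline X$ that is $\ech^L$-generic on both ends. Then $\Phi^L(X)$ is induced by a chain map $\phi$ such that $\langle\phi\Theta_+,\Theta_-\rangle=0$ unless there is a broken $J_X$-holomorphic curve from $\Theta_+$ to $\Theta_-$ with $I=0$. If the only broken curve from $\Theta_+$ to $\Theta_-$ is a union of covers of product cylinders, then $\langle\phi\Theta_+,\Theta_-\rangle=1$.
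\end{itemize}
\end{thm}

A product cylinder is the cylinder over a Reeb orbit in a region $([0,\kappa]\times Z,e^s\alpha)$ of $X$ running from $Y_-$ to $Y_+$, on which $J_X$ restricts to an $s$-independent structure on $\ker\alpha$ and $J_X\partial_s=f(s)R_\alpha$ with $f>0$.

If $\lambda>\mu$ are nondegenerate forms on $Y$, then $\{0\leq s\leq\log(\lambda/\mu)\}\subset(\R\times Y,e^s\mu)$ is an exact cobordism from $(Y,\lambda)$ to $(Y,\mu)$. We denote its map by $\Phi^L(\lambda,\mu)$. These maps compose along chains $\lambda>\mu>\nu$.

\subsection{Expanding and compressing the completion}

\begin{lemma}
\label{lem:flow}
Given boxes $B\Subset B'$, there is a complete contact flow $\psi_r$ on $M^*$, fixing $B$ pointwise, such that
\begin{itemize}
\item[(a)] for $r\geq0$, we have $\psi_r^*\alpha\geq\alpha$ everywhere and $\psi_r^*\alpha=e^r\alpha$ outside $B'$;
\item[(b)] for each compact set $K$, we have $\psi_{-r}(K)\subset B'$ when $r$ is large.
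\end{itemize}
\end{lemma}

\begin{proof}
Write $B=B(a,b)$ and $B'=B(a',b')$. Choose cutoff functions $v(t)$ and $w(\tau)$ with values in $[0,1]$ as follows. The function $v$ is nonincreasing in $|t|$, equals $1$ for $|t|\leq a$, and vanishes for $|t|\geq a'$. The function $w$ equals $1$ for $\tau\leq b$ and vanishes for $\tau\geq b'$. Extend each by $1$ where its variable is undefined. Then
\[
H=t\,(1-vw)
\]
is a smooth function on $M^*$ that vanishes on $B$. Its contact vector field $V$ satisfies $\mathcal L_V\alpha=(\partial_tH)\alpha$, and
\[
\partial_tH=1-vw-tv'w\geq0 .
\]
Outside $\Int B'$ we have $H=t$. There $\mathcal L_V\alpha=\alpha$, and $V$ is the sum of $t\partial_t$ and the Liouville field of $\beta$, whose flow acts by $(t,\tau)\mapsto(e^rt,\tau+r)$. So $V$ is complete, its forward flow preserves the complement of $B'$, and its backward flow carries every compact set into $B'$.
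\end{proof}

\begin{corollary}
\label{cor:compress}
Given boxes $B\Subset B'$, there is a contact embedding $q:M^*\to B'$ that is the identity on $B$ and satisfies $q^*\alpha\leq\alpha$.
\end{corollary}

\begin{proof}
Exhaust $M^*$ by boxes $B_0\Subset B_1\Subset\cdots$ with $B_0=B$ and $B_1=B'$. The backward flow for the pair $B_k\Subset B_{k+1}$ gives a contactomorphism $\varphi_k$ that fixes $B_k$, maps $B_{k+2}$ into $B_{k+1}$, and satisfies $\varphi_k^*\alpha\leq\alpha$. The composite $q_k=\varphi_0\circ\cdots\circ\varphi_k$ maps $B_{k+2}$ into $B_1$, and $q_{k+1}=q_k$ on $B_{k+1}$. Take $q=\lim q_k$.
\end{proof}

\subsection{The embedding given by a contact 2-handle}
\label{ss:handle}
Choose a box $B'\Subset M$ that is not affected by the rounding of corners. Apart from adding the handle, the remaining operations that produce $M_\gamma$ are a perturbation of a convex boundary and the passage from convex to sutured boundary \cite[Section 4.1]{cghh}. These change the underlying contact manifold only in a vertically invariant collar of the boundary, and any compact set can be pushed off that collar by an inward contact flow. So $M_\gamma$ comes with a contact embedding $j:B'\to M_\gamma$, which is the inclusion when the collars are thin.

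Put $e=j\circ q$, with $q$ as in Corollary \ref{cor:compress}. Since $B'$ is compact,
\begin{equation}
\label{eq:bounded}
e:M^*\to M_\gamma\subset M_\gamma^*\quad\text{satisfies}\quad e^*\alpha_\gamma\leq k\alpha\ \text{ for some constant }k.
\end{equation}
Nothing else about $M_\gamma$ will be used.

We also need to know that the completion of any sutured contact 3-manifold $N$ has a contact embedding in a closed connected contact manifold. By Corollary \ref{cor:compress} it is enough to embed a box. Round the corners of $N$, and take a second copy with the opposite co-orientation. By Giroux flexibility \cite{giroux}, the two copies can be glued along an orientation-reversing diffeomorphism of $\partial N$ that preserves the subsurfaces $R_\pm$. Connected sums inside the second copy make the result connected.

\section{Contact 2-handle attachments and rescaled contact forms}
\label{sec:map}

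\begin{Def}
Let $L>0$ and let $B\supset M$ be a box. An \emph{$(L,B)$-model} of $(M,\alpha)$ is a closed connected manifold $Y$ with a nondegenerate contact form $\lambda$ and a contact embedding of a neighborhood of $B$, such that
\begin{itemize}
\item $\lambda=\alpha$ on $B$, and
\item every closed Reeb orbit of $\lambda$ with action at most $L$ lies in $M$.
\end{itemize}
\end{Def}

A model remains one when $L$ or $B$ is decreased. Given $J$, we equip each model with an arbitrary symplectization-admissible extension of $J|_{\R\times B}$, and regard this extension as part of the model. The next proposition is proved in Section \ref{sec:proof}.

\begin{prop}
\label{prop:local}
Given $(M,\alpha,J)$ and $L$, there is a box $B_L\supset M$ for which the following hold.
\begin{itemize}
\item[(a)] If $(Y,\lambda)$ is an $(L,B_L)$-model, then the extension of $J$ is $\ech^L$-generic and $\ecc^L(Y,\lambda)=\ecc^L(M,\alpha,J)$. For $c\geq1$ this gives an isomorphism
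\[
\iota_{c\lambda}:\ech^{L/c}(M,\alpha,J)\to\ech^L(Y,c\lambda).
\]
\item[(b)] Let $(Y_\pm,\lambda_\pm)$ be $(L,B_L)$-models and let $c>1$. Let $X$ be an exact cobordism from $(Y_+,c\lambda_+)$ to $(Y_-,\lambda_-)$ in which the two copies of $B_L$ are joined by the region $([0,\log c]\times B_L,e^s\alpha)$. Then
\[
\Phi^L(X)\circ\iota_{c\lambda_+}=\iota_{\lambda_-}\circ i .
\]
\end{itemize}
\end{prop}

We are free to enlarge $B_L$, and we shorten ``$(L,B_L)$-model'' to ``$L$-model''. The main geometric point is that models exist in every ambient manifold, and can be made as large as we like away from the box.

\begin{lemma}
\label{lem:models}
Let $(Y,\xi)$ be a closed connected contact manifold containing a neighborhood of a box $B\supset M$. Let $\nu$ be a continuous positive multiple of a contact form for $\xi$, with $\nu<\alpha$ on $B$. Then for every $L$ there is an $(L,B)$-model $\lambda>\nu$ on $Y$.
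\end{lemma}

\begin{proof}
Choose boxes $B\Subset B'\Subset B''$ in the given neighborhood, with $\nu<\alpha$ on $B'$. Let $\eta$ be a contact form for $\xi$ that equals $\alpha$ on $B''$. With $\psi_r$ as in Lemma \ref{lem:flow}, set
\[
\eta_r=
\begin{cases}
\psi_r^*\alpha&\text{on }B'',\\
e^r\eta&\text{on }Y\setminus B'.
\end{cases}
\]
The two formulas agree on the overlap. We have $\eta_r=\alpha$ on $B$ and $\eta_r\geq\alpha>\nu$ on $B'$. Hence $\eta_r>\nu$ everywhere once $r$ is large.

A closed orbit of $\eta_r$ contained in $B''$ is carried by $\psi_r$ to a closed orbit of $M^*$. Since $\psi_r$ fixes $M$ pointwise, the orbit lies in $M$. For the other orbits, choose $\ell>0$ such that every Reeb arc of $\eta$ of duration $\ell$ starting in the compact set $Y\setminus\Int B''$ is embedded and misses $B'$. A closed orbit of $\eta_r$ that leaves $B''$ contains such an arc, so its action is at least $e^r\ell$. Fix $r$ so large that also $e^r\ell>L$.

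Finally, multiply $\eta_r$ by a generic function that is $C^\infty$-close to $1$ and equal to $1$ on $B$. Orbits contained in $B$ are already nondegenerate, and those meeting $Y\setminus B$ become so. By the Arzel\`a--Ascoli theorem, a small enough perturbation creates no orbit of action at most $L$ that meets $Y\setminus B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N=M_\gamma$. By Section \ref{ss:handle} we may fix contact embeddings
\[
M^*\subset N^*\subset Y
\]
with $Y$ closed and connected, the first embedding being $e$. By \eqref{eq:bounded}, a small constant multiple $\alpha'=\varepsilon\alpha_\gamma$ satisfies $\alpha'<\alpha$ on $M^*$. It has the same ECH complex as $\alpha_\gamma$. Fix generic tailored structures $J$ for $M$ and $J'$ for $N$.

\smallskip
\noindent\textit{Step 1: the filtered map.}
Given $L$, let $B_L\subset M^*$ and $B'_L\subset N^*$ be the boxes of Proposition \ref{prop:local} for $(M,\alpha,J)$ and $(N,\alpha',J')$. Enlarge $B'_L$ so that it contains $B_L$. Lemma \ref{lem:models} gives an $L$-model $\mu$ of $(N,\alpha')$ on $Y$. Since $\mu=\alpha'<\alpha$ on $B_L$, the lemma also gives an $L$-model $\lambda>\mu$ of $(M,\alpha)$. Define
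\[
F^L=\iota_\mu^{-1}\circ\Phi^L(\lambda,\mu)\circ\iota_\lambda:
\ech^L(M,\alpha,J)\to\ech^L(N,\alpha',J').
\]
Each of the three factors sends $[\emptyset]$ to $[\emptyset]$.

\smallskip
\noindent\textit{Step 2: independence of the models.}
Let $\lambda_1>\mu_1$ and $\lambda_2>\mu_2$ be two choices. Take $c>1$ so close to $1$ that no orbit set of $\alpha$ or $\alpha'$ has action in $[L/c,L]$. Then the map $i$ in Proposition \ref{prop:local}(b) is the identity. Lemma \ref{lem:models} gives $L$-models $\mu_0$ of $(N,\alpha')$ and $\lambda_0$ of $(M,\alpha)$ with
\[
\mu_0>\max(\mu_1/c,\ \mu_2/c),\qquad
\lambda_0>\max(\lambda_1/c,\ \lambda_2/c,\ \mu_0).
\]
For $m=1,2$ we now have $c\lambda_0>\lambda_m>\mu_m$ and $c\lambda_0>c\mu_0>\mu_m$. By Proposition \ref{prop:local}(b),
\begin{equation}
\label{eq:dominate}
\Phi^L(c\lambda_0,\lambda_m)\,\iota_{c\lambda_0}=\iota_{\lambda_m},
\qquad
\Phi^L(c\mu_0,\mu_m)\,\iota_{c\mu_0}=\iota_{\mu_m}.
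\end{equation}
The composition law therefore gives
\begin{equation}
\label{eq:square}
\begin{aligned}
\iota_{\mu_m}^{-1}\,\Phi^L(\lambda_m,\mu_m)\,\iota_{\lambda_m}
&=\iota_{\mu_m}^{-1}\,\Phi^L(c\lambda_0,\mu_m)\,\iota_{c\lambda_0}\\
&=\iota_{c\mu_0}^{-1}\,\Phi^L(c\lambda_0,c\mu_0)\,\iota_{c\lambda_0},
\end{aligned}
\end{equation}
and the last expression does not involve $m$. So $F^L$ is independent of the models, including their almost complex structures. It is then also unchanged when the boxes are enlarged.

\smallskip
\noindent\textit{Step 3: the direct limit.}
For $L<L'$, compute $F^L$ and $F^{L'}$ with a single pair $\lambda>\mu$ that serves for both levels. Theorem \ref{thm:HT}(a) gives $i\circ F^L=F^{L'}\circ i$. We define
\[
F_{h_2}=\lim_{L\to\infty}F^L,
\]
and this map sends $[\emptyset]$ to $[\emptyset]$.

The limit does not depend on $\varepsilon$. Suppose that $c\alpha'<\alpha$ for some $c>1$. Taking $B'_L$ large, choose $\mu$ so that $\mu$ and $c\mu$ are $L$-models of $(N,\alpha')$ and $(N,c\alpha')$, and then choose $\lambda>c\mu$. We have $\Phi^L(\lambda,\mu)=\Phi^L(c\mu,\mu)\circ\Phi^L(\lambda,c\mu)$. By Proposition \ref{prop:local}(b), the two versions of $F^L$ differ by the map $i$, so they have the same limit.

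\smallskip
\noindent\textit{Step 4: independence of $J$ and $J'$.}
Following the method of \cite{kst,cgh}, the groups for two structures $J_1,J_2$ on $\R\times M^*$ are identified through a closed manifold. That is, we use $(\iota_\lambda^{J_2})^{-1}\circ\iota_\lambda^{J_1}$, where $\lambda$ is an $L$-model for both structures. By \eqref{eq:dominate}, this isomorphism does not depend on $\lambda$. Hence these isomorphisms are transitive and commute with $i$, and in the limit they assemble the groups for all $J$ into one group $\ech(M,\Gamma,\alpha)$. The same applies to $N$. The middle factor $\Phi^L(\lambda,\mu)$ of $F^L$ involves no almost complex structure, so $F^L$ commutes with these identifications. Thus $F_{h_2}$ is a map from $\ech(M,\Gamma,\alpha)$ to $\ech(M_\gamma,\Gamma',\alpha_\gamma)$.
\end{proof}

\section{The auxiliary embeddings do not matter}
\label{sec:independence}

We keep the notation of the preceding proof.

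\begin{prop}
\label{prop:Y}
Neither $F_{h_2}$ nor the identifications in Step 4 depend on $Y$ or on the embedding $N^*\subset Y$.
\end{prop}

\begin{proof}
Fix $L$. The construction at level $L$ requires only that $Y$ contain a compact smooth neighborhood $U$ of $B'_L$. Let $U\cup W_0$ and $U\cup W_1$ be two such manifolds.

\smallskip
\noindent\textit{Step 1.}
They are related by Weinstein handle attachments away from $U$ and the inverses of such attachments. This is the argument of Ding and Geiges \cite{dg}, carried out relative to $U$; recall that contact $(-1)$-surgery is a Weinstein 2-handle attachment and contact $(+1)$-surgery is its inverse.

First use 1-handles to make $W_0$ and $W_1$ connected. Having the same boundary, they then differ by integral surgery on a link, and such a surgery can be realized by contact $(\pm1)$-surgeries near the link \cite[Section 5]{dg}. We are left with two contact structures on one manifold that agree near its boundary. Lutz twists and connected sums with overtwisted spheres make them overtwisted and homotopic as plane fields relative to the boundary. Both operations are realized by contact $(\pm1)$-surgeries \cite[Proposition 9 and Theorem 1]{dg}. The resulting structures are isotopic relative to the boundary \cite{eliashberg}.

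\smallskip
\noindent\textit{Step 2.}
It remains to treat the case where $Y_+$ is obtained from $Y_-$ by one Weinstein handle attached away from $U$. The Liouville flow embeds both symplectizations in the completed handle cobordism, and they coincide over $U$. Contact forms on $Y_\pm$ thus become hypersurfaces in this cobordism. For forms on different manifolds, write $\lambda_+>\lambda_-$ if the first hypersurface lies above the second. The region between them is then an exact cobordism.

Lemma \ref{lem:models} still holds with $\nu$ on $Y_-$ and $\lambda$ on $Y_+$. Indeed, in its proof $\eta_r\geq\alpha>\nu$ over $B'$, while the rest of the hypersurface of $\eta_r$ escapes through the positive end as $r\to\infty$. So, given a pair $\lambda_1>\mu_1$ on $Y_-$ and a pair $\lambda_2>\mu_2$ on $Y_+$, we can choose $\lambda_0$ and $\mu_0$ on $Y_+$ as before. Equations \eqref{eq:dominate} and \eqref{eq:square} hold unchanged, and they give both assertions.
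\end{proof}

\begin{prop}
The map $F_{h_2}$ depends on $e$ only through the contact isotopy class of its restriction to any one box. In particular, it does not depend on $q$.
\end{prop}

\begin{proof}
Let $e_0$ and $e_1$ satisfy \eqref{eq:bounded} and be contact isotopic on one box. By Lemma \ref{lem:flow}(b), they are contact isotopic on every box. Fix $L$. Cutting off a contact Hamiltonian gives a compactly supported contact isotopy $g_u$ of $N^*$, $u\in[0,1]$, with $g_0=\mathrm{id}$ and $g_1\circ e_0=e_1$ near $B_L$. Extend it to $Y$ by the identity.

Choose $\varepsilon$ so small that, in addition, $(g_u\circ e_0)^*\alpha'<\alpha$ on $B_L$ for all $u$. Let $B'_L$ contain every $g_u(e_0(B_L))$, and choose $\mu$. Lemma \ref{lem:models} gives an $L$-model $\lambda>\max_u g_u^*\mu$ for the embedding $e_0$. Then $(g_1)_*\lambda>\mu$ is an $L$-model for $e_1$. The regions between $(g_u)_*\lambda$ and $\mu$, with their positive boundaries parametrized by $g_u$, form a homotopy of exact cobordisms from $(Y,\lambda)$ to $(Y,\mu)$. So $e_0$ and $e_1$ give the same $F^L$ for this $\varepsilon$. Since $L$ is arbitrary and the limit does not depend on $\varepsilon$, they give the same $F_{h_2}$.
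\end{proof}

\begin{remark}
The construction assigns a map $F_e$ to every contact embedding $e:M^*\to N^*$ of completions satisfying the inequality in \eqref{eq:bounded}. Proposition \ref{prop:local}(b) gives $F_{\mathrm{id}}=\mathrm{id}$. Three ordered models in one closed manifold give $F_{e'\circ e}=F_{e'}\circ F_e$.
\end{remark}

\section{Proof of Proposition \ref{prop:local}}
\label{sec:proof}

We choose $B_L$, show that holomorphic curves of action less than $L$ cannot leave it, and then deduce the proposition.

\smallskip
\noindent\textit{Step 0: the box.}
Choose $b>0$ so that every component of $A=(0,b)_\tau\times\Gamma$ has $d\beta$-area greater than $L$. Let $S_\pm=\widehat R_\pm\setminus\{\tau>b\}$. Give $\R_s\times\R_t\times\widehat R_\pm$ the translation-invariant structure $J$ from (J1). For $\rho\geq1$ and $p=(s_0,t_0,z)$ with $z\in S_\pm$, consider the window
\[
W_p=\{|s-s_0|<\rho,\ |t-t_0|<\rho\}\times\big(\widehat R_\pm\setminus\{\tau\geq b+1\}\big).
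\]
We claim that there is $\hbar>0$ such that, for all large $\rho$ and all $p$, every nonconstant $J$-holomorphic curve $C$ through $p$ that is proper in $W_p$ satisfies
\begin{equation}
\label{eq:monotonicity}
\int_C\big(\rho^{-2}\,ds\wedge\alpha+d\alpha\big)\geq\hbar .
\end{equation}

To see this, use the coordinates $x=(s-s_0)/\rho$ and $y=(t-t_0)/\rho$. The window becomes a fixed relatively compact domain, and $p$ lies in a fixed compact subset of it. The integrand becomes $dx\wedge(dy+\beta/\rho)+d\beta$. The structure $J$ sends $\partial_x$ to $\partial_y$ and is the lift of $J_0$ on $\ker dx\cap\ker(dy+\beta/\rho)$. This 2-form and $J$ define a Hermitian metric, in which the left side of \eqref{eq:monotonicity} is the area of $C$. As $\rho\to\infty$, they converge smoothly to the product K\"ahler structure on $\mathbb{C}\times\widehat R_\pm$. The monotonicity lemma \cite[Proposition 4.3.1]{sikorav} says that a nonconstant holomorphic curve that is proper in a small ball and passes through its center has area at least a constant times the squared radius. By the convergence, it applies with radius and constant independent of large $\rho$, which proves the claim.

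Fix such a $\rho$ with $\rho\geq6L/\hbar$, and an integer $n>2L/\hbar$. Put $t_m=a_0+2m\rho$ for $1\leq m\leq n$, and
\[
B_L=B\big(a_0+(2n+1)\rho,\ b+1\big).
\]

\smallskip
\noindent\textit{Step 1: energy bounds.}
Let $X$ be as in part (b), and put $\kappa=\log c$. Then $\overline X$ contains $\R\times B_L$, and we take its ends to be $(-\infty,0]\times Y_-$ and $[\kappa,\infty)\times Y_+$. Choose a smooth function $f:\R\to(0,1]$ equal to $1$ for $s\leq0$ and to $1/c$ for $s\geq\kappa$. Choose a cobordism-admissible $J_X$ that extends the given structures on the ends and that, on $\R\times B_L$, agrees with $J$ on $\ker\alpha$ and sends $\partial_s$ to $f(s)R_\alpha$. In the coordinate $\sigma=\int_0^sf$, the restriction of $J_X$ to $\R\times B_L$ is exactly $J$. Steps 1--3 also apply, with $\kappa=0$ and $\sigma=s$, to the symplectization of an $L$-model or of $M^*$.

Let $C$ be a holomorphic curve in $\overline X$ between orbit sets, without constant components, whose positive ends have total action less than $L$. Let $\omega$ be the symplectic form on $X$, extended over each end by the differential of that end's contact form. It is nonnegative on $C$, and by Stokes' theorem $\int_C\omega$ is the difference between the positive and negative actions. Hence $\int_C\omega\leq L$, and all ends of $C$ have action less than $L$. In particular, they are at orbits in $\Int M$.

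Let $C'$ be the part of $C$ in $\R\times B_L$. The forms $d\alpha$ and $d\sigma\wedge\alpha$ are nonnegative on $C'$. For every $\sigma_0$ we have
\begin{equation}
\label{eq:energy}
\int_{C'}d\alpha\leq L,
\qquad
\int_{C'\cap\{|\sigma-\sigma_0|<\rho\}}d\sigma\wedge\alpha\leq3\rho L .
\end{equation}
The first bound holds because $d\alpha\leq\omega$ on $C'$. For the second, the part of $C'$ in $X$ contributes at most $L$, because there $d\sigma\wedge\alpha\leq e^s(ds\wedge\alpha+d\alpha)=\omega$. On an end with contact form $\lambda$, the form $d\sigma\wedge\lambda$ is nonnegative on $C$ and is at least $d\sigma\wedge\alpha$ on $C'$. By Stokes' theorem, the integral of $\lambda$ over each regular level of $\sigma$ in that end of $C$ is at most $L$. So the two ends together contribute at most $2\rho L$.

\smallskip
\noindent\textit{Step 2: a barrier in the $t$-direction.}
Suppose that $C$ meets $\R\times\{t_m\}\times S_+$ at a point $p$. The window $W_p$, taken in the coordinate $\sigma$, lies in $\R\times B_L$. By \eqref{eq:monotonicity} and \eqref{eq:energy},
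\[
\int_{C\cap W_p}d\alpha\geq\hbar-3L/\rho\geq\hbar/2 .
\]
Windows for different $m$ are disjoint, and $n\hbar/2>L$, so this cannot happen for every $m$. Thus $C$ misses $\R\times\{t_+\}\times S_+$ for some $t_+\in\{t_1,\dots,t_n\}$. In the same way, it misses $\R\times\{t_-\}\times S_-$ for some $t_-\in\{-t_1,\dots,-t_n\}$.

\smallskip
\noindent\textit{Step 3: a barrier in the $\tau$-direction.}
Let $\Sigma$ be the open subset of the domain of $C$ that maps to $\R\times(t_-,t_+)\times A$. The projection $\Sigma\to A$ is holomorphic by (J1). It is proper, because $C$ misses $t=t_\pm$ over $A$ and the ends of $C$ lie over $\Int M$. By exactness, $\Sigma$ has no compact component. So if $\Sigma$ were nonempty, the projection would be open and closed, and its image would contain a component of $A$. This would give $\int_\Sigma d\alpha>L$, contrary to \eqref{eq:energy}. Hence $\Sigma$ is empty.

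It follows that $C$ misses $\R\times\partial K$, where
\[
K=M^*\setminus\big(\{t>t_+\}\cup\{t<t_-\}\cup\{\tau>b/2\}\big)\subset\Int B_L .
\]
By exactness every component of $C$ has an end, and that end lies over $M\subset\Int K$. Therefore $C\subset\R\times\Int B_L$.

\smallskip
\noindent\textit{Step 4: conclusion.}
For an $L$-model $(Y,\lambda)$, the orbit sets of action less than $L$ are those of $M$. By Steps 1--3, the holomorphic curves between them in $\R\times Y$ and in $\R\times M^*$ all lie in $\R\times\Int B_L$, so they are the same curves. The ECH index and the genericity conditions are determined in a neighborhood of a curve. This proves (a).

For (b), let $\phi$ be the chain map of Theorem \ref{thm:HT}(b) for $J_X$. Consider a broken curve from $\Theta_+$ to $\Theta_-$, where $\Theta_+$ has action less than $L$. Action does not increase from one level to the next. So Steps 1--3 apply to every level, after rescaling by $c$ for the levels in $\R\times Y_+$. Each level is therefore a $J$-holomorphic curve in $\R\times M^*$, with the same ECH index.

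If the total index is zero, then (J2) forces every level to be a union of covers of trivial cylinders, so $\Theta_-=\Theta_+$. Conversely, if $\Theta_-=\Theta_+$, then $d\alpha$ integrates to zero on every level, and the broken curve is the union of covers of product cylinders over $\Theta_+$. Theorem \ref{thm:HT}(b) now gives $\phi(\Theta_+)=\Theta_+$ for every generator, which proves (b). \qed

\end{document}
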